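\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\rk}{\mathfrak r}

\begin{document}

\title{The optimal number of Pfaffians for\\ monomer-dimer partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monomer-dimer model on graphs embedded in a compact surface $\Sigma$, with monomers confined to the boundary. On the disk, the partition function is one Pfaffian, by a theorem of Giuliani, Jauslin and Lieb. In general, $|H_1(\Sigma;\mathbb Z_2)|$ Pfaffians are known to suffice. We prove that this number is optimal on every surface, even if the matrices may have any size and any dependence on the monomer weights. It is attained by graphs of size polynomial in $\dim H_1$ and, when $\Sigma$ has a boundary, by all sufficiently fine even square lattices. We also show that the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$, and that the full monomer-dimer model on the $N\times N$ lattice requires $2^{cN^2}$ Pfaffians. The proof combines a rank bound for the derivatives of a Pfaffian with Borel's fixed point theorem and a construction of graphs with prescribed partition function.
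\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A monomer-dimer (MD) covering of a graph is a set of disjoint edges, the {\it dimers}, together with the vertices they leave uncovered, the {\it monomers}. Without monomers, the generating function of the coverings of a planar graph is a Pfaffian \cite{TF61,Ka63}. With monomers allowed everywhere, computing it is $\#P$-complete \cite{Je87}. Between these two cases lies the theorem of Giuliani, Jauslin and Lieb \cite{GJL16}: one Pfaffian still suffices if the monomers stay on the outer face. A version of this fact also occurs in Valiant's theory of matchgates \cite{Va08}.

The known extensions of these formulas use several Pfaffians. For pure dimers on a closed surface $S$, Galluccio and Loebl \cite{GL99} and Tesler \cite{Te00} use $2^{2-\chi(S)}$ of them, that is, $4^g$ in genus $g$ (see also \cite{CR07,Ci09}). Curticapean \cite{Cu16} treats monomers on $b$ faces of a planar graph at a cost proportional to $2^b$. The most general formula is due to Pham \cite{Ph17}. On an orientable surface of genus $g$ with $b\ge1$ boundary components, it has $2^{2g+b-1}$ terms, and Pham notes that the method extends to non-orientable surfaces. In every case the number of terms is the order of the first homology group mod 2.

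It is natural to ask whether so many terms are needed. Lower bounds have been studied for the {\it Pfaffian number} of Norine \cite{No09}. This is the least number of orientations of a graph whose Pfaffians have the pure dimer partition function as a real linear combination. The Pfaffian number was shown to be unbounded by Junchaya, Miranda and Lucchesi \cite{JML26}. The best bounds we know on its maximum in genus $g$ are $(8/3)^g$ from below, due to Pant and Singh \cite{PS26a}, and $4^g$ from above. The obvious products are not optimal: $K_{3,3}$ has Pfaffian number 4, but two disjoint copies of it have Pfaffian number 13 \cite{PS26b}. For the Ising model, Loebl and Masbaum \cite{LM11} proved the optimality of $4^g$ within a prescribed class of signed formulas. We know of no earlier result of this kind for monomers.

In this paper we determine the optimal number on every surface, within a class of formulas much wider than that of signed adjacency matrices.
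\bigskip

Let $\Sigma$ be a compact connected surface, orientable or not, with $b\ge0$ boundary components, and let
$$k:=\dim H_1(\Sigma;\mathbb Z_2).$$
Thus $k=2g+\max(b-1,0)$ if $\Sigma$ is orientable of genus $g$, and $2g$ is replaced by the number of crosscaps otherwise. Let $G$ be a finite graph embedded in $\Sigma$. A {\bf boundary vertex} is one that can be joined to $\partial\Sigma$ by an arc that meets $G$ nowhere else. Given complex monomer weights $\ell_v$ and dimer weights $d_e$, the {\bf boundary MD partition function} is
\begin{equation}
\Xi_\partial(\bm\ell,\mathbf d):=\sum\ \prod_{\text{monomers }v}\ell_v\prod_{\text{dimers }e}d_e,
\end{equation}
where the sum runs over the MD coverings whose monomers are all boundary vertices. If $\Sigma$ is closed, this is the pure dimer partition function.

Every polynomial is the Pfaffian of a $2\times2$ matrix, so we have to say how the weights may enter a formula. A {\bf Pfaffian term} in the variables $x_1,\dots,x_N$ is a polynomial of the form
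\begin{equation}
\pf\Big(A+\sum_{i=1}^Nx_iB_i\Big),\qquad \mathrm{rank}\,B_i\le2,
\label{eqterm}\end{equation}
where $A$ and the $B_i$ are complex antisymmetric matrices of any even size. The rank condition holds, for instance, when each variable occupies one entry and its transpose. Let $\rk(G)$ be the least $r$ such that, for every $\bm\ell$, the polynomial $\mathbf d\mapsto\Xi_\partial(\bm\ell,\mathbf d)$ is a sum of at most $r$ Pfaffian terms. The matrices may depend on $\bm\ell$ in any way, and need not be related to the graph. The formulas of \cite{Ka63,GL99,Te00,GJL16,Ph17} are all of this type.

\begin{theorem}[Main result]\label{theomain}
For every compact connected surface $\Sigma$,
\begin{equation}
\boxed{\ \max_{G\subset\Sigma}\ \rk(G)=|H_1(\Sigma;\mathbb Z_2)|=2^k.\ }
\end{equation}
The maximum is attained by a graph with $O((k+1)^{11})$ vertices, where the implied constant is absolute.
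\end{theorem}

The graphs constructed in the proof are rather artificial, but the maximum is also attained by ordinary lattices. Suppose that $\Sigma$ is obtained from finitely many unit squares by gluing some of their sides in pairs. Divide each square into $L\times L$ {\bf cells}. Let $G_L$ be the graph whose vertices are the cells, with two cells adjacent when they share a side. Examples are the square lattice on a cylinder, on a M\"obius strip, or on a rectangle with holes.

\begin{theorem}[Square lattices]\label{theolattice}
If $\partial\Sigma\neq\emptyset$, then, for every such tiling of $\Sigma$ by squares, $\rk(G_L)=2^k$ for all sufficiently large even $L$.
\end{theorem}

\noindent{\bf Remarks}:
\begin{itemize}
\item The case $k=0$ consists of the theorems of Kasteleyn and of Giuliani, Jauslin and Lieb. The sphere and the disk are therefore the {\it only} surfaces on which one Pfaffian always suffices. For planar graphs with monomers on $b\ge1$ faces, the optimal number is $2^{b-1}$.
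\item The inequality $\rk(G)\le2^k$ is the known result recalled above. We include its short proof in appendix~\ref{appupper}, in order to cover non-orientable surfaces. What is new is the lower bound.
\item The lower bounds hold for every fixed choice of non-zero monomer weights, for instance $\ell_v\equiv1$. They also exclude approximations: the partition function is not a limit of sums of $2^k-1$ Pfaffian terms.
\end{itemize}

The method has two further consequences. The first closes the gap between $(8/3)^g$ and $4^g$, in the class of graphs considered in \cite{PS26a}.

\begin{corollary}[Pfaffian numbers]\label{corpfaffian}
For every $g\ge1$ there is a connected cubic bipartite graph of genus $g$, with $O(g)$ vertices, whose Pfaffian number is exactly $4^g$.
\end{corollary}

The second concerns the {\it full} MD model, in which monomers are allowed everywhere. In \cite{GJL16}, a Pfaffian formula for this model is argued to be unlikely on grounds of computational complexity. For the $N\times N$ lattice with $N$ even, a formula with $2^{(N-2)^2/2}$ terms is given in \cite[appendix C]{GJL16}. We show unconditionally that the order of this exponent cannot be improved.

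\begin{corollary}[Monomers in the bulk]\label{corbulk}
For every integer $\kappa\ge1$ there is $c>0$ such that the following holds for large $N$. The full MD partition function of the $N\times N$ square lattice, with $\ell_v\equiv1$, is not a sum of fewer than $2^{cN^2}$ Pfaffians $\pf(A+\sum_ed_eB_e)$ with $\mathrm{rank}\,B_e\le2\kappa$.
\end{corollary}

\noindent{\bf Remark}: We do not know whether the exact value $2^k$ persists when $\mathrm{rank}\,B_e\le2\kappa$ with $\kappa>1$. In that case we only prove the lower bound $2^k/(\mathrm e\kappa k)^2$ for $k\ge1$, see section~\ref{secbulk}. Theorem~\ref{theolattice} does not cover closed surfaces, since its proof uses the monomers. We have not tried to optimize the exponent 11.
\bigskip

The idea of the proof is to split the dimer weights into two groups, $x$ and $y$, and to consider the space of polynomials in $y$ spanned by the low-order derivatives in $x$. For one Pfaffian term, the dimension of this space is at most a number $\rho$ that does not depend on the size of the matrix. We construct a graph for which it is $2^k\rho$. The value of $\rho$ is never computed: a degeneration argument shows that $2^k$ suitable copies of a space of maximal dimension are independent.

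Counting derivatives is a standard method in algebraic complexity \cite{NW97}, where determinants analogous to~(\ref{eqterm}) are called read-once \cite{AJ15}. Related rank arguments have recently given exponential lower bounds on the fermionic Gaussian rank \cite{WWLL26,RS26}. There, all the terms of a decomposition share the same fermionic modes, whereas here each term may couple to the weights in its own way.
\bigskip

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{secprelim} contains the basic properties of Pfaffian terms and of graphs drawn with crossings.
\item In section~\ref{secmain}, we prove the lower bound in theorem~\ref{theomain}.
\item In section~\ref{seclattice}, we transfer it to square lattices.
\item In section~\ref{seccor}, we prove the two corollaries.
\item In appendix~\ref{appupper}, we prove the upper bound.
\end{itemize}

\section{Preliminaries}\label{secprelim}

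\subsection{Pfaffian terms}
An antisymmetric matrix of rank at most 2 has the form $uv^T-vu^T$. By a change of basis, it follows that a Pfaffian term is {\bf multi-affine}, that is, of degree at most 1 in each variable. Let $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Appending a diagonal block $\lambda J$ shows that multiples of Pfaffian terms are Pfaffian terms. We will use the Schur complement formulas
\begin{equation}
\pf\begin{pmatrix}M&U\\-U^T&Y\end{pmatrix}
=\pf(M)\,\pf(Y+U^TM^{-1}U)
=\pf(Y)\,\pf(M+UY^{-1}U^T),
\label{eqschur}\end{equation}
which hold for antisymmetric $M$ and $Y$ of even sizes whenever the inverses exist.

Single out $m$ of the variables, $y=(y_1,\dots,y_m)$, and call the others $x$. The multi-affine polynomials in $y$ form the space $E:=\bigotimes_j\mathrm{span}(1,y_j)$, on which the group $\Gamma:=GL_2(\mathbb C)^m$ acts factor by factor. It acts on multi-affine polynomials in $(x,y)$ by treating $x$ as a parameter. The {\bf inversion} of $y_j$ is the element that exchanges $1$ and $y_j$, that is, $Q\mapsto y_jQ(\dots,1/y_j,\dots)$. From now on, $Y$ denotes the block-diagonal matrix $y_1J\oplus\dots\oplus y_mJ$.

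\begin{lemma}\label{lemmagroup}
The set of Pfaffian terms is invariant under $\Gamma$. Moreover, every Pfaffian term can be written as
\begin{equation}
Q(x,y)=\pf\begin{pmatrix}M(x)&U\\-U^T&Y\end{pmatrix}
\label{eqnormal}\end{equation}
with $U$ constant and $M(x)$ affine in $x$.
\end{lemma}

\noindent\underline{Proof}: Consider a term $\pf(M(x)+\sum_jy_jB_j)$. Since $\mathrm{rank}\,B_j\le2$, we can choose $U$, with two columns for each $j$, so that $UY^{-1}U^T=\sum_jB_j/y_j$. By~(\ref{eqschur}), inverting all the $y_j$ turns this term into the right side of~(\ref{eqnormal}), which is again a Pfaffian term. The same argument applies to the inversion of one variable. Inversions, scalar multiples and substitutions $y_j\mapsto\lambda y_j+\mu$ with $\lambda\neq0$ generate $\Gamma$, which proves the first claim. The second follows because $Q$ is the inversion of its inversion.\qed

\subsection{Specializations and drawings}\label{secdrawings}
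We call a polynomial $f$ a {\bf specialization} of $G$ if a non-zero multiple of $f$ is obtained from $\Xi_\partial$ as follows. The $\ell_v$ are given numerical values. Each $d_e$ is replaced by a constant or by a constant multiple of a variable of $f$, and no variable is used for two edges. If $\rk(G)\le r$, then $f$ is a sum of $r$ Pfaffian terms.

Non-zero monomer weights can be absorbed into a rescaling of the dimer weights, up to an overall factor. Hence, if $\Xi_\partial$ is a sum (or a limit of sums) of $r$ terms for one choice of non-zero monomer weights, then every specialization is a limit of sums of $r$ terms. All our lower bounds will apply to such limits.

A vertex $v$ can be {\bf split} by replacing it with a path $v',w,v''$ whose two edges have weight 1, and distributing the edges of $v$ between $v'$ and $v''$ in two consecutive groups. If $v$ carries no monomer, this does not change the partition function. The same is true if an edge is subdivided into three, two of them of weight 1. In particular, multiple edges can always be eliminated, and we allow them in the constructions below.

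A {\bf drawing} $H$ is a graph with edge weights $w_e$, whose edges are simple arcs in $\Sigma$ that may cross transversally, two at a time, at finitely many points. Some vertices of degree 1 lying on $\partial\Sigma$ are designated as {\bf terminals}. We set
\begin{equation}
Z(H):=\sum(-1)^{\text{number of crossings between dimers}}\prod_{\text{dimers }e}w_e,
\end{equation}
where the sum runs over the MD coverings whose monomers are all terminals. The weights will always be constants or multiples of distinct variables.

Crossings are removed by means of a gadget from the theory of matchgates \cite{CG14}. The {\bf ladder} is the grid graph on $\{0,1,2\}\times\{0,1\}$. Its middle rung $\{(1,0),(1,1)\}$ has weight $-1$, and its other six edges have weight 1. Its two {\bf diagonals} are the pairs of corners $\{(0,0),(2,1)\}$ and $\{(2,0),(0,1)\}$. By inspection, the dimer partition function of the ladder with a set $S$ of corners deleted is
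\begin{equation}
\begin{cases}
1&\text{if $S$ is empty or is a diagonal},\\
-1&\text{if $S$ consists of all four corners},\\
0&\text{otherwise}.
\end{cases}
\label{eqladder}\end{equation}

\begin{lemma}\label{lemmacrossings}
If $H$ is a drawing in $\Sigma$, then $Z(H)$ is a specialization of a graph embedded in $\Sigma$, which has six extra vertices for each crossing of $H$.
\end{lemma}

\noindent\underline{Proof}: Replace each crossing by a ladder, attaching each of the two strands to the ends of one diagonal. Every edge $e$ is cut into pieces. Give the weight $w_e$ to one piece and 1 to the others. Give monomer weight 1 to the terminals and 0 to all other vertices. By~(\ref{eqladder}), only coverings in which the pieces of each edge are all occupied or all vacant contribute. A ladder then gives $-1$ if both strands are occupied, and 1 otherwise.\qed

\section{Proof of the main result}\label{secmain}

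The case $k=0$ of the lower bound is trivial, so we assume that $k\ge1$.

\subsection{The derivatives of one Pfaffian}
For a polynomial $f(x,y)$, let $V_p(f)$ be the span of the coefficients of the monomials in $x$ of degree at most $p$. These coefficients are polynomials in $y$. The dimension of $V_p(f)$ is the rank of a matrix that depends linearly on $f$. It is therefore subadditive, and it cannot increase in a limit.

For an antisymmetric $2m\times2m$ matrix $C$, let
$$\Psi(C,y):=\pf(C+Y).$$
Let $W_p(C)\subset E$ be the span of the partial derivatives of $\Psi$ of orders $0,\dots,p$ with respect to the entries of $C$ above the diagonal, evaluated at $C$. We define
$$\rho(m,p):=\max_C\ \dim W_p(C).$$
A derivative of order $j$ is either zero or, up to sign, the Pfaffian of $C+Y$ with $2j$ rows and the corresponding columns deleted. Hence, for $1\le p\le m$,
\begin{equation}
1\le\rho(m,p)\le\sum_{j=0}^p\binom{2m}{2j}\le\Big(\frac{\mathrm em}p\Big)^{2p}.
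\label{eqrho}\end{equation}

\begin{lemma}\label{lemmarank}
Every Pfaffian term $Q(x,y)$ satisfies $\dim V_p(Q)\le\rho(m,p)$. If the coefficient of $y_1\cdots y_m$ in $Q(0,y)$ is not zero, then $V_p(Q)\subset W_p(C)$ for some $C$.
\end{lemma}

\noindent\underline{Proof}: Write $Q$ as in~(\ref{eqnormal}). The coefficient of $y_1\cdots y_m$ is $\pf(M(x))$. If it does not vanish at $x=0$, then near $x=0$,
$$Q(x,y)=\pf(M(x))\,\Psi(C(x),y),\qquad C(x):=U^TM(x)^{-1}U.$$
By the product and chain rules, every derivative of $Q$ in $x$ of order at most $p$, taken at $x=0$, lies in $W_p(C(0))$. This proves both claims in this case. In general, an arbitrarily small constant antisymmetric perturbation makes $M(0)$ invertible, and the bound on the dimension passes to the limit.\qed
\medskip

Consequently,
\begin{equation}
\text{if $f$ is a limit of sums of $r$ Pfaffian terms, then}\quad \dim V_p(f)\le r\rho(m,p).
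\label{eqcriterion}\end{equation}

\subsection{Independent copies of the space of derivatives}
Let $n$ be the least positive integer such that $n>4k\log_2(\mathrm en)$. Then $n=O(k\log(k+1))$. Set $m:=kn$ and $\rho:=\rho(m,k)$. By~(\ref{eqrho}),
\begin{equation}
\rho\le(\mathrm en)^{2k}<2^{n/2}.
\label{eqsmall}\end{equation}
Split $y_1,\dots,y_m$ into $k$ groups of $n$ variables. For $s\in\{\pm1\}^k$, let $\sigma_s\in\Gamma$ be the substitution that multiplies every variable of the $a$-th group by $s_a$.

\begin{lemma}\label{lemmaindependent}
There is a matrix $C$ such that $\sum_s\sigma_sW_k(C)$ has dimension $2^k\rho$.
\end{lemma}

\noindent\underline{Proof}: Choose $C_0$ so that $W:=W_k(C_0)$ has dimension $\rho$. Let $\mathcal X$ be the Zariski closure of the orbit $\Gamma W$ in the Grassmannian of $\rho$-dimensional subspaces of $E$. It is a projective variety, invariant under $\Gamma$.

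We use Borel's fixed point theorem \cite[theorem 10.4]{Bo91}: a connected solvable algebraic group acting on a non-empty projective variety has a fixed point. We apply it, as in the theory of generic initial ideals, to the group of substitutions $y_j\mapsto\lambda_jy_j+\mu_j$ with $\lambda_j\neq0$. Let $V\in\mathcal X$ be a fixed point. Since $V$ is invariant under rescalings, it is spanned by monomials. Since it is invariant under translations, it contains every divisor of each of these monomials. A monomial of degree $j$ has $2^j$ divisors, so by~(\ref{eqsmall}) every monomial in $V$ has degree less than $n/2$.

Let $\iota_s$ be the inversion of all the variables in the groups $a$ for which $s_a=-1$. A monomial in $\iota_sV$ contains more than $n/2$ variables of the $a$-th group if $s_a=-1$, and fewer than $n/2$ if $s_a=1$. The $2^k$ spaces $\iota_sV$ are thus spanned by disjoint sets of monomials, and their sum is direct.

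The matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ are conjugate. Hence there is $\eta\in\Gamma$ such that $\eta\iota_s=\sigma_s\eta$ for all $s$, and the sum $\sum_s\sigma_s\eta V$ is direct. Directness is a Zariski open condition, $\eta V$ belongs to $\mathcal X$, and $\Gamma W$ is dense in $\mathcal X$. Therefore the set of $\gamma\in\Gamma$ for which $\sum_s\sigma_s\gamma W$ is direct is non-empty and Zariski open.

The set of $\gamma$ for which $y_1\cdots y_m$ has a non-zero coefficient in $\gamma\Psi(C_0,\cdot)$ is also open, and it contains the identity. As $\Gamma$ is irreducible, we can pick $\gamma$ in both sets.

Finally, let $Q(x,y):=\Psi(C_0+X,y)$, where $X$ is an antisymmetric matrix whose entries above the diagonal are the variables $x$. This is a Pfaffian term, and $V_k(Q)=W$. By lemma~\ref{lemmagroup}, $\gamma Q$ is a Pfaffian term, and by lemma~\ref{lemmarank},
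$$\gamma W=V_k(\gamma Q)\subset W_k(C)$$
for some $C$. Since $\rho$ is the maximal dimension, this inclusion is an equality.\qed

\subsection{Drawings with a prescribed partition function}
We now show that a rather general sum of $2^k$ Pfaffians is the partition function of a drawing in $\Sigma$. The sign computation is that of \cite{Te00}, with one extra edge for each hole.

\begin{proposition}\label{propdrawing}
There are non-zero numbers $c_s$, $s\in\{\pm1\}^k$, depending only on $\Sigma$, with the following property. Let $A_0,\dots,A_k$ be antisymmetric matrices of the same even size. Suppose that their entries above the diagonal are sums of constants and variables, with $N$ summands in total, and that no variable occurs twice. Then
\begin{equation}
\sum_sc_s\,\pf\Big(A_0+\sum_{a=1}^ks_aA_a\Big)=Z(H)
\label{eqprescribed}\end{equation}
for a drawing $H$ in $\Sigma$ with at most $N+k$ edges and $O((N+k)^2)$ crossings.
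\end{proposition}

\noindent\underline{Proof}: If $\Sigma$ is closed, remove an open disk from it. By the classification of surfaces, we can then present $\Sigma$ as a rectangle $R$ with $k$ bands attached to its top side. The bands come in consecutive groups of three kinds:
\begin{itemize}
\item {\it handles}, which are pairs of untwisted bands with alternating feet;
\item {\it crosscaps}, which are single bands with a half twist;
\item $\max(b-1,0)$ {\it holes}, which are single untwisted bands.
\end{itemize}
We picture this in the upper half-plane, with $R$ standing on the axis and the bands above $R$. In the picture, the two bands of a handle pass over each other once, and the two sides of a crosscap band cross once. There are no other overlaps.

Place the indices of the matrices, in order, on the bottom side of $R$. For each summand of the entry $(i,j)$ of $A_a$ with $i<j$, draw an edge from $i$ to $j$. It stays in $R$ if $a=0$, and passes once through the band $a$ otherwise. Edges in the same band are parallel. Inside $R$, each edge consists of two segments that do not cross each other, and the segments are in general position. The weight of the edge is the summand, multiplied by $-\mathrm i$ if the band is a crosscap.

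Across each hole band, draw one more edge, of weight 1, whose endpoints are terminals on the two sides of the band. It crosses each edge of that band once. The resulting drawing $H$ has the stated size.

Let $D$ be a perfect matching of the indices by edges of $H$, and let $n_a$ be the number of its edges in the band $a$. Two arcs in a half-plane cross an odd number of times exactly when their endpoints alternate on the axis. The parity of the number of crossings of $D$ {\it in the picture} therefore gives the sign $\mathrm{sgn}(D)$ with which $D$ occurs in the expansion of a Pfaffian. Among these crossings, $n_an_{a'}$ for each handle $(a,a')$ and $\binom{n_a}2$ for each crosscap $a$ are not crossings in $\Sigma$. The edge across a hole $a$ is either vacant or occupied, and thus contributes $1+(-1)^{n_a}$. Hence
$$Z(H)=\sum_D\mathrm{sgn}(D)\prod_{e\in D}w_e\prod_{\text{handles}}(-1)^{n_an_{a'}}\prod_{\text{crosscaps}}(-1)^{\binom{n_a}2}\prod_{\text{holes}}\big(1+(-1)^{n_a}\big).$$
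We now substitute the identities
\begin{align*}
(-1)^{n_an_{a'}}&=\tfrac12\big(1+(-1)^{n_a}+(-1)^{n_{a'}}-(-1)^{n_a+n_{a'}}\big),\\
(-1)^{\binom{n_a}2}&=\tfrac{1-\mathrm i}2\,\mathrm i^{n_a}+\tfrac{1+\mathrm i}2\,(-\mathrm i)^{n_a}.
\end{align*}
The factor $\mathrm i^{n_a}$ of a crosscap cancels the factors $-\mathrm i$ in the weights. What remains of the three products is $\sum_sc_s\prod_as_a^{n_a}$, with every $c_s\neq0$. Summing over $D$ gives~(\ref{eqprescribed}).\qed

\subsection{Conclusion of the proof}\label{secconclusion}
Take $C$ from lemma~\ref{lemmaindependent}. For $a=1,\dots,k$, introduce a variable $z_a$ and two antisymmetric $2m\times2m$ matrices $X_a$, $X'_a$ of new variables. All of these variables together form $x$. Let
\begin{equation}
f(x,y):=\sum_sc_s\prod_{a=1}^k(1+s_az_a)\ \Psi\Big(C+\sum_{a=1}^k(X_a+s_aX_a'),\ \sigma_sy\Big).
\label{eqf}\end{equation}
Each factor $1+s_az_a$ is the Pfaffian of a $2\times2$ block. Thus $f$ has the form~(\ref{eqprescribed}), with matrices of size $2m+2k$ and $N=O(km^2)=O(k^5\log^2(k+1))$. By proposition~\ref{propdrawing} and lemma~\ref{lemmacrossings}, $f$ is a specialization of a graph $G\subset\Sigma$ with $O(k^{11})$ vertices.

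We claim that
\begin{equation}
V_k(f)\supset\sum_s\sigma_sW_k(C).
\label{eqclaim}\end{equation}
Let $\psi\in E$ be the derivative of $\Psi$ at $C$ with respect to the entries in positions $P_1,\dots,P_j$, where $0\le j\le k$. Given $h\in\{0,1\}^k$, form a monomial in $x$ by taking
\begin{itemize}
\item for each $a\le j$, the entry in position $P_a$ of $X_a$ if $h_a=0$, and of $X'_a$ if $h_a=1$;
\item for each $a>j$, the factor $z_a^{h_a}$.
\end{itemize}
This monomial has degree at most $k$, and its coefficient in $f$ is
$$\sum_sc_s\Big(\prod_as_a^{h_a}\Big)\,\sigma_s\psi.$$
The $2^k\times2^k$ matrix $(\prod_as_a^{h_a})_{h,s}$ is invertible and no $c_s$ vanishes. Hence $\sigma_s\psi\in V_k(f)$ for every $s$, which proves~(\ref{eqclaim}).

It follows that $\dim V_k(f)\ge2^k\rho$. By~(\ref{eqcriterion}), $f$ is not a limit of sums of fewer than $2^k$ Pfaffian terms, so $\rk(G)\ge2^k$. Together with appendix~\ref{appupper}, this proves theorem~\ref{theomain}.\qed

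\section{Reducing drawings to square lattices}\label{seclattice}

Theorem~\ref{theolattice} follows from the upper bound and the next proposition, applied to the drawing of the polynomial~(\ref{eqf}).

\begin{proposition}\label{proplattice}
Let $\Sigma$ be tiled by squares, with $\partial\Sigma\neq\emptyset$, and let $H$ be a drawing in $\Sigma$ with $Z(H)\neq0$. Then $Z(H)$ is a specialization of $G_L$ for all sufficiently large even $L$.
\end{proposition}

We will replace each edge of $H$ by a path in the lattice, which we call a {\bf wire}. There are two difficulties. The unused cells must be covered, and each wire must have odd length although the lattice is locally bipartite. The second is overcome by means of the monomers.

\subsection{Preparing the drawing}
Since $Z(H)\neq0$, there is no isolated vertex. We push the vertices other than terminals into the interior of $\Sigma$, and split them until all degrees are at most 3.

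For each edge $e$, choose an arc from a point of $e$ to $\partial\Sigma$ that avoids the vertices and does not meet $e$ again. Pull $e$ along this arc, until a piece of it runs alongside $\partial\Sigma$. This adds an even number of crossings between $e$ and each other edge, so $Z(H)$ does not change. By an isotopy, we may further assume that the drawing avoids the corners of the tiling and consists of segments parallel to the sides of the squares.

Group the cells into $2\times2$ {\bf blocks}, and call a cell {\bf outer} if one of its sides lies on $\partial\Sigma$. For all large even $L$, rounding the drawing to the grid of blocks gives the following arrangement.
\begin{itemize}
\item Each vertex is a block, and each edge is a chain of successively adjacent blocks. The block of a terminal touches $\partial\Sigma$, and its chain leaves through the opposite side.
\item Chains meet only at common endpoints and at crossings. At a crossing they are straight and perpendicular.
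\item Each chain has a {\bf landing}, which is a straight run of at least eight blocks along $\partial\Sigma$.
\item The vertices, crossings and landings are many blocks away from each other, and from the chains not involved in them.
\end{itemize}

\subsection{Laying the wires}
We lay each wire from both of its ends towards its landing. The edges of the wires have weight 1 for the moment. The unused cells are covered by isolated dimers of weight 1, two in each unused block. All weights that are not mentioned are 0.
\medskip

{\bf Vertices}. Up to a symmetry of the block, the chains leave through some of the west, south and east sides, one of them through the east side. The vertex is placed at the south-west cell. The west and south wires leave directly from it, and the east wire passes through the south-east cell. The two northern cells form an isolated dimer. For a terminal, we take $\partial\Sigma$ to be on the west side, and give the vertex monomer weight 1.
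\medskip

{\bf Ordinary blocks}. Suppose that a wire enters a block at the cell $v$ and has to leave through another side. That side contains exactly one neighbor $v'$ of $v$. The wire goes from $v$ to $v'$ and leaves, and the other two cells form an isolated dimer. If we continue a checkerboard coloring along the chain, the wire thus enters every block on the same color and leaves on the opposite one.
\medskip

{\bf Crossings}. We use the block of the crossing and its right neighbor, whose cells we denote by $\{0,1,2,3\}\times\{0,1\}$. Put a ladder on the first three columns. The horizontal wire follows
$$(0,0),\ (2,1),\ (3,1),\ (3,0),$$
where the first step is a diagonal of the ladder. The vertical wire is attached to $(2,0)$ from below and to $(0,1)$ from above, and uses the other diagonal. All eight cells are used, and each wire enters and leaves on opposite colors.

The colors of the left end of the horizontal wire and of the lower end of the vertical wire are prescribed by the rest of the construction. All four possibilities are realized by this pattern and its horizontal and vertical reflections. The vertical wire reaches the required cells by a detour through one ordinary block, below or above the right-hand block.
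\medskip

{\bf Landings}. Along a landing, a wire runs straight in either the outer or the inner row of cells. If its two halves arrive in the same row, we join them. Otherwise we join them inside one block, using both inner cells and one outer cell. The remaining outer cell gets monomer weight 1.

Each edge of $H$ is now a path whose steps are lattice edges or diagonals of ladders. Suppose that such a path has an even number of steps. Choose three consecutive cells $\alpha,u,\beta$ of it, within two straight blocks of the landing, and give each of them monomer weight 1. If they are in the outer row, this can be done directly. If they are in the inner row, we give monomer weight 1 to the four outer cells of the two blocks, instead of covering them by dimers, and join each of $\alpha,u,\beta$ to its outer neighbor by an edge of weight 1. This has the same effect.

Now give the weight $-1$ to the edges $\{\alpha,u\}$ and $\{u,\beta\}$. The MD partition function of this triple is
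$$\begin{cases}
1&\text{if both $\alpha$ and $\beta$ are deleted},\\
1-1=0&\text{if exactly one of them is deleted},\\
1-1-1=-1&\text{if neither is deleted}.
\end{cases}$$
The triple is therefore equivalent to a single edge $\{\alpha,\beta\}$ of weight $-1$, with no monomers. We count it as one step, so that every wire has an odd number of steps.

\subsection{Computing the partition function}
By~(\ref{eqladder}) and the last computation, we may regard each step as either occupied, when it covers both of its endpoints, or vacant, when it covers neither. Occupied and vacant steps alternate along a wire. Let $t_e\in\{0,1\}$ be the occupation of the first step of the wire $e$. It is also the occupation of the last step, so the possible families $(t_e)$ are exactly the coverings that occur in $Z(H)$.

A ladder on the wires $e$ and $e'$ contributes $-1$ if both of its diagonals are vacant, and 1 otherwise. This equals $(-1)^{(t_e+\epsilon)(t_{e'}+\epsilon')}$ for some constants $\epsilon,\epsilon'\in\{0,1\}$. A triple contributes $(-1)^{t_e}$ or $(-1)^{1-t_e}$. The product of all these signs is
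$$\pm(-1)^{\text{number of crossings between dimers}}\prod_e\theta_e^{t_e},$$
where the overall sign and the signs $\theta_e=\pm1$ do not depend on the covering. The first step of each wire is a lattice edge. Giving it the weight $\theta_ew_e$, we obtain $\pm Z(H)$. This proves proposition~\ref{proplattice}.\qed

\section{Proof of the corollaries}\label{seccor}

\subsection{Pfaffian numbers}
We first give a bipartite version of the construction. A {\bf determinantal term} is a polynomial $\det(A+\sum_ix_iB_i)$ with $\mathrm{rank}\,B_i\le1$. Lemmas~\ref{lemmagroup}, \ref{lemmarank} and~\ref{lemmaindependent} and the inclusion~(\ref{eqclaim}) hold for determinantal terms, with the same proofs, after the following changes:
\begin{itemize}
\item $Y:=\mathrm{diag}(y_1,\dots,y_m)$ and $\Psi(C,y):=\det(C+Y)$, where $C$, like the matrices of variables, is a general $m\times m$ matrix;
\item (\ref{eqschur}) is replaced by the Schur complement formulas for the determinant, and the off-diagonal blocks in~(\ref{eqnormal}) are unrelated;
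\item the bound~(\ref{eqrho}) follows from $\binom mj^2\le\binom{2m}{2j}$.
\end{itemize}
Let $\Sigma$ be the torus, so that $k=2$, and let $f'$ and $\rho'$ be the resulting analogues of~(\ref{eqf}) and $\rho$. Then $\dim V_2(f')\ge4\rho'$, while $\dim V_2(Q)\le\rho'$ for every determinantal term $Q$.

Since $\det A=\pm\pf\left(\begin{smallmatrix}0&A\\-A^T&0\end{smallmatrix}\right)$, proposition~\ref{propdrawing} gives $\pm f'=Z(H)$ for a bipartite drawing $H$. At each crossing, the two half-strands that lead to black endpoints are consecutive. We attach them to the corners $(0,0)$ and $(2,0)$ of the ladder, which we color white. Lemma~\ref{lemmacrossings} then produces a bipartite graph on the torus having $f'$ as a specialization.

Next, we make this graph cubic. Connect its components by edges of weight 0. Split vertices and subdivide edges to make it simple, with degrees at most 3. Embed it in the torus or the sphere so that all faces are disks. Give each vertex $v$ a set of $3-\deg v$ half-edges, pointing into adjacent faces. Since $f'\neq0$, the graph has a perfect matching, so the total numbers of black and of white half-edges are equal.

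Subdividing an edge into three creates one half-edge of each color, and these can point into the faces on opposite sides of the edge. By repeating this, we balance the two colors in every face. In each face, the half-edges can then be joined in black-white pairs without crossings. To avoid multiple edges, we make each connection through a cube with one edge removed. The two edges that attach this cube get weight 0, and the cube is covered by isolated dimers. We obtain a fixed connected simple cubic bipartite graph on the torus, with $f'$ as a specialization.

For $g\ge2$, take $g$ copies of this graph and link them as in \cite{PS26a}. In the $j$-th copy, subdivide one edge by a black vertex $u_j$ and a white vertex $v_j$, and add the edges $\{u_j,v_{j+1}\}$, with indices mod $g$. The result is connected, cubic and bipartite. It embeds in the connected sum of the $g$ tori, so its Pfaffian number is at most $4^g$ by \cite{GL99,Te00}.

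Set the weights of the linking edges to 0 and specialize each copy. The partition function becomes a non-zero multiple of $f'_1\cdots f'_g$, where the factors are copies of $f'$ in disjoint variables. The Pfaffian of any orientation becomes a product $Q_1\cdots Q_g$ of determinantal terms in the same groups of variables.

Consider the matrix of coefficients whose rows are indexed by the monomials in $x$ of degree at most 2 in each copy, and whose columns are indexed by the monomials in $y$. For a product, it is the tensor product of the matrices of the factors. Its rank is therefore at least $(4\rho')^g$ for $f'_1\cdots f'_g$, and at most $(\rho')^g$ for $Q_1\cdots Q_g$. Thus at least $4^g$ orientations are needed. This also shows that the genus is exactly $g$, and proves corollary~\ref{corpfaffian}.\qed

\subsection{Monomers in the bulk}\label{secbulk}
For now, let $\Sigma$ be any surface with $k\ge1$. Join two vertices by $2^k$ internally disjoint paths of length $2k+1$, indexed by the subsets $T\subset\{1,\dots,k\}$. On the path $T$, the first edge has weight $x_T$, the edge in position $2a+1$ has weight $s_a$ for each $a\in T$, and all other edges have weight 1. This graph has one perfect matching for each $T$, which uses the edges in odd positions on the path $T$ and those in even positions on the other paths. The Pfaffian of any orientation of it is therefore $\sum_T\pm x_T\prod_{a\in T}s_a$. By proposition~\ref{propdrawing},
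$$f_0:=\sum_sc_s\Big(\sum_T\pm x_T\prod_{a\in T}s_a\Big)\prod_{a=1}^k(1+s_ay_a)$$
is the partition function of a drawing in $\Sigma$. As in section~\ref{secconclusion}, $V_1(f_0)$ contains the $2^k$ independent polynomials $\prod_a(1+s_ay_a)$. Hence, if $F$ is a product of $t$ copies of $f_0$ in disjoint variables, then
$$\dim V_t(F)\ge2^{kt}.$$

Now let $Q$ be a Pfaffian in the variables of $F$, whose coefficient matrices have rank at most $2\kappa$. Each of these matrices is a sum of $\kappa$ antisymmetric matrices of rank at most 2. So $Q$ is obtained from a Pfaffian term $\tilde Q$, having $\kappa$ copies of each variable, by identifying the copies. This identification preserves the degree in $x$, so $V_t(Q)$ is contained in a linear image of $V_t(\tilde Q)$. By lemma~\ref{lemmarank} and~(\ref{eqrho}),
$$\dim V_t(Q)\le\rho(\kappa kt,t)\le(\mathrm e\kappa k)^{2t}.$$
If $F$ is a limit of sums of $r$ such Pfaffians, we conclude that
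\begin{equation}
r\ge\Big(\frac{2^k}{(\mathrm e\kappa k)^2}\Big)^t.
\label{eqbulk}\end{equation}
The case $t=1$ is the bound announced in the introduction.

To prove corollary~\ref{corbulk}, fix $k$ so that $2^k\ge2(\mathrm e\kappa k)^2$. Let $\Sigma$ be a $3\times(2k+1)$ rectangle with $k$ disjoint interior unit squares removed. By proposition~\ref{proplattice}, $f_0$ is a specialization of some $G_L$, which is a subgraph of an $N_0\times N_0$ square lattice with $N_0$ depending only on $\kappa$.

The $N\times N$ lattice contains $t=\lfloor N/N_0\rfloor^2$ disjoint copies of $G_L$. Give monomer weight 1 to the vertices outside these copies, and weight 0 to the edges outside them. This exhibits $F$ as a specialization of the full MD partition function. If the latter is a sum of $r$ Pfaffians at $\ell_v\equiv1$, then the rescaling argument of section~\ref{secdrawings} and~(\ref{eqbulk}) give $r\ge2^t$.\qed

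\appendix

\section{The upper bound}\label{appupper}

We show that $\rk(G)\le2^k$, following the method of \cite{Ph17}, which extends \cite[appendix E]{GJL16}. We use the following theorem \cite{Te00,Ci09}. The pure dimer partition function of a graph embedded in a closed connected surface $S$ is a linear combination, with constant coefficients, of $2^{2-\chi(S)}$ Pfaffians of antisymmetric adjacency matrices in which each edge weight is multiplied by a fourth root of unity. These Pfaffians are Pfaffian terms, so this settles the case $b=0$.

Let $b\ge1$, and let $S$ be obtained by gluing a disk to each boundary component of $\Sigma$. Then $k=2-\chi(S)+b-1$. Join the boundary vertices of $G$ to $\partial\Sigma$ by disjoint arcs. This is possible because an arc that would meet an earlier one can follow alongside it instead.

Let $v_1,\dots,v_q$ be the vertices joined to a given component, in cyclic order. In the corresponding disk, draw $q$ triangles $(\alpha_j,\beta_j,\gamma_j)$ and the edges $\{\gamma_j,\beta_{j+1}\}$ for $j<q$, all of weight 1. Join $v_j$ to $\alpha_j$ by an edge of weight $\ell_{v_j}$. Optionally, attach a pendant edge of weight 1 to $\gamma_q$.

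A triangle can be completed to a dimer covering exactly when an odd number of its vertices are covered from outside, and the completion is then unique. Going along the chain, we see that a set of occupied edges $\{v_j,\alpha_j\}$ has one completion if its cardinality has a certain parity, and none otherwise. The pendant edge reverses this parity, so we can prescribe it as we wish. If $q=0$, only even parity occurs and nothing needs to be added.

Thus the part of $\Xi_\partial$ in which the number of monomers on each boundary component has a prescribed parity is the pure dimer partition function of a graph embedded in $S$. The total number of monomers has the parity of the number of vertices of $G$, so at most $2^{b-1}$ choices of parities contribute. This gives at most $2^{b-1}2^{2-\chi(S)}=2^k$ Pfaffian terms.\qed

\end{document}
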